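\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\ce}{\mathsf{e}}

\begin{document}

\title[Minimal face vectors of $3$-manifolds]
{Minimal face vectors of simplicial cell\\ decompositions of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
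Murai reduced the classification of the face vectors of simplicial cell
decompositions of a closed manifold to finding its minimal $h''$-vectors, and
suggested that a $3$-manifold has only one. We show that a hyperbolic
$3$-manifold can have arbitrarily many. We also show that it is NP-hard to
decide whether a given vector is the face vector of a simplicial cell
decomposition of a given $3$-manifold. Both results come from a construction
that turns a graph into hyperbolic manifolds whose face vectors detect its
chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about face numbers asks which vectors count the faces of a
decomposition of a given manifold. For simplicial cell decompositions it has a
simple answer in several important cases. The purpose of this paper is to show
that the answer for general $3$-manifolds is as complicated as graph coloring.

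A \textit{simplicial cell decomposition} of a closed $(d-1)$-manifold $M$ is a
regular cell decomposition $P$ of $M$ whose closed cells are simplices.
Equivalently, $P$ is obtained by gluing simplices along their faces, and every
simplex has $d$ distinct vertices in $M$. Its face numbers are encoded by its
$h$-vector, and also by its $h''$-vector, which differs from the $h$-vector by
terms depending only on the Betti numbers $\beta_i$ of $M$ over a fixed field.
If $M$ is an orientable $3$-manifold and $P$ has $v$ vertices and $t$ facets,
then
\begin{equation}\label{eq:h}
\begin{aligned}
h(P)&=(1,\ v-4,\ t-2v+6,\ v-4,\ 1),\\
h''(P)&=h(P)-(0,0,6\beta_1,0,0).
\end{aligned}
\end{equation}
Novik and Swartz \cite{NS} proved that $h''$-vectors are non-negative.
Let $\hh(M)$ be the set of $h''$-vectors of simplicial cell decompositions of
$M$. For spheres and their products this set is known.

\begin{theorem}[Stanley \cite{St}, Masuda \cite{Ma}, Murai \cite{Mu}]\label{thm:known}
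Let $M$ be a sphere or a product of two spheres, of dimension $d-1$. Then
$\hh(M)$ consists of the symmetric non-negative integer vectors
$(h_0,\dots,h_d)$ with $h_0=1$ that have either no zero entry or an even sum of
entries.
\end{theorem}

Write $h\succeq h'$ if $h-h'+(1,0,\dots,0,1)\in\hh(S^{d-1})$. Using connected
sums with spheres, Murai showed that $\hh(M)$ is closed upwards in this order,
so it is determined by its minimal elements. He posed the problem of finding
them, and asked for which manifolds there is only one
\cite[Problems 3.3 and 3.4]{Mu}. At the end of \cite{Mu} he suggested that this
holds for every $3$-manifold. The suggestion would mean that $\hh(M)$ is
determined by one number, the least size of a \textit{crystallization}, that is,
of a decomposition with four vertices. Crystallizations always exist \cite{Pz},
and the suggestion is correct if one only allows decompositions whose vertices
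can be properly $4$-colored (see \cite{Mu,Sw}). Smallest crystallizations of
various $3$-manifolds were found by Basak and Datta \cite{BD} and Swartz
\cite{Sw}. We know of no earlier example, in any dimension, with more than one
minimal element.

Our first result shows that there is no bound on their number.

\begin{theorem}\label{thm:many}
For every $m\geq 7$ there is a closed orientable hyperbolic $3$-manifold $M$
such that, for each $a=7,8,\dots,m$, the set $\hh(M)$ has a minimal element with
$h_1=a$.
\end{theorem}

The second shows that, unless $\mathrm{P}=\mathrm{NP}$, no criterion that can be
checked efficiently, as the one in Theorem \ref{thm:known} can, describes the
face vectors of all $3$-manifolds.

\begin{theorem}\label{thm:hard}
Fix $a\geq 7$. Given a triangulated closed orientable $3$-manifold $M$ and an
integer $b$, it is NP-hard to decide whether $(1,a,b,a,1)$ is the $h$-vector of
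a simplicial cell decomposition of $M$. This remains true if $M$ is promised to
be hyperbolic.
\end{theorem}

Let $t_k(M)$ be the least number of facets of a simplicial cell decomposition of
$M$ with at most $k$ vertices, and let $v_3$ be the volume of the regular ideal
tetrahedron in $\HH^3$. Both theorems follow from quantitative forms of the next
statement.

\begin{theorem}\label{thm:color}
For every connected graph $G$ with at least one edge there is a sequence of
closed orientable hyperbolic $3$-manifolds $M(G,s)$ such that, for each
$k\geq 11$,
$$\lim_{s\to\infty}\frac{v_3\, t_k(M(G,s))}{\vol M(G,s)}=1
\quad\Longleftrightarrow\quad G\text{ is $k$-colorable}.$$
\end{theorem}

The manifolds are Dehn fillings of manifolds tiled by regular ideal tetrahedra,
in which some of the cusps are adjacent according to $G$. We show that a
decomposition of nearly optimal size has to follow this tiling almost
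everywhere. Its vertices then color the cusps.

The bound $t_k(M)\geq\vol(M)/v_3$ is due to Gromov and Thurston
\cite[Chapter 6]{Th}. The idea that a nearly optimal triangulation is locally
close to a regular ideal tiling appears in the work of Jungreis \cite{Ju} and of
Francaviglia, Frigerio and Martelli \cite{FFM}. Gluing along thrice-punctured
spheres goes back to Adams \cite{Ad}. The closest hardness result that we know
is the NP-hardness of Heegaard genus \cite{BDS}.

Section 2 contains two lemmas on modifying decompositions. In Section 3 we
construct $M(G,s)$. Sections 4 and 5 give upper and lower bounds for
$t_k(M(G,s))$. In Section 6 we prove the three theorems, and in Section 7 we
list the cases that remain open.

\section{Modifications of decompositions}

From now on, a \textit{decomposition} is a simplicial cell decomposition of a
closed, connected, orientable $3$-manifold $M$.

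\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Suppose that $M$ has a decomposition with $v$ vertices and $t$
facets. Then it has one with $v+1$ vertices and $t+2$ facets. If $v\geq5$, it
also has one with $v$ vertices and $t+1$ facets.
\item[(ii)] If $k\geq 5$ and $t_k(M)<t_{k-1}(M)-2k$, then $\hh(M)$ has a minimal
element with $h_1=k-4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cut the decomposition open along a triangle, and insert the cone over the
two copies of that triangle. This proves the first claim. If $v\geq5$, some two
adjacent facets have different vertex sets. The bistellar move that replaces
them by three facets creates an edge with distinct ends, so it gives a
decomposition.

(ii) Take $P$ with at most $k$ vertices and $t_k(M)$ facets. Let $h''(P')$ be a
minimal element with $h''(P)\succeq h''(P')$. Then $h''(P')\leq h''(P)$
entrywise. By \eqref{eq:h}, $P'$ has at most $k$ vertices and at most
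$t_k(M)+2k<t_{k-1}(M)$ facets. Hence it has exactly $k$ vertices.
\end{proof}

A coloring of the vertices is \textit{proper} if the ends of every edge have
different colors. A set of facets is \textit{connected} if it is connected in
the dual graph. The next lemma is a variant of the cancellation of dipoles
\cite{FG}.

\begin{lemma}\label{lem:merge}
Let $P$ be a properly colored decomposition of $M$ and let $c$ be a color. Let
$D$ be a connected set of facets such that every vertex of color $c$ lies in a
facet of $D$. Then $M$ has a properly colored decomposition with at most one
vertex of color $c$, the same vertices of the other colors, and at most $|D|+2$
more facets than $P$. Apart from the identification of the vertices of color
$c$, the facets outside $D$ and the gluings between them are unchanged.
\end{lemma}

\begin{proof}
We may assume that the color $c$ occurs. Consider the following abstract balls:
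for each vertex of color $c$, the cone over its link; and each facet of $D$ that
has no vertex of color $c$. Their interiors are disjoint in $M$, and their
boundary triangles have no vertex of color $c$. Since $D$ is connected, we can
join these balls in a tree pattern along triangles that lie between two facets
of $D$. The result is an abstract ball whose interior embeds in $M$. Replace it
by the cone over its boundary, and give the apex the color $c$.

Suppose that there were $\ell\geq1$ cones and $f\leq|D|$ single facets. The
number of facets increases by $3f-2(\ell+f-1)\leq |D|+2$. A facet outside $D$
that belongs to one of the cones keeps its base triangle, which gives the last
statement.
\end{proof}

\section{Construction of a manifold from a graph}

\subsection{The block}\

Let $N_0$ be the double cover of the boundary of the $4$-simplex
$\ca\cb\cc\cd\ce$, branched along all of its edges, with the five vertices
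removed. It consists of ten ideal tetrahedra, and every edge has degree six.
Taking the tetrahedra to be regular makes $N_0$ a complete orientable hyperbolic
manifold with five torus cusps, which we name $\ca,\dots,\ce$. (It is the
complement of a chain link with five components; see \cite{DT}.)

The preimage $F_{xyz}$ of a triangle $xyz$ consists of two ideal triangles. It
is an embedded, totally geodesic, thrice-punctured sphere, and it is fixed by a
reflection of $N_0$ that lifts the transposition of the other two letters. The
torus of the cusp $x$ is a double cover of the boundary of a tetrahedron,
branched at its vertices, and $F_{xyz}$ meets it in the curve over the edge
$yz$. Curves over opposite edges are parallel, and curves over adjacent edges
cross once.

The spheres $F_{\ca\cb\cc}$ and $F_{\ca\cd\ce}$ are disjoint. Co-orient them so
that their co-orientations agree on the cusp $\ca$. Their oriented boundary
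curves give a \textit{meridian} $m_x$ on each cusp $x$. The \textit{block} $Y$
is obtained by cutting $N_0$ along these two spheres. It is connected, and each
sphere gives an \textit{entrance} and an \textit{exit} in $\partial Y$. Each of
the cusps $\cb,\cc,\cd,\ce$ becomes an annulus that runs from the entrance to
the exit of the same sphere. The cusp $\ca$ becomes two annuli, each running
from the entrance of one sphere to the exit of the other.

\begin{lemma}\label{lem:class}
Any five integers $y_\ca,\dots,y_\ce$ with
$y_\ca+y_\cb+y_\cc=y_\ca+y_\cd+y_\ce=0$ are the values on
$m_\ca,\dots,m_\ce$ of a class in $H^1(N_0;\ZZ)$.
\end{lemma}

\begin{proof}
The values of any class satisfy the two equations. By counting crossings on the
cusps, the classes dual to $F_{\cb\cc\cd}$, $F_{\cb\cd\ce}$ and $F_{\ca\cb\cd}$
therefore have the values $\pm(0,1,-1,0,0)$, $\pm(0,0,0,1,-1)$ and
$\pm(1,-1,0,-1,0)$. These generate all solutions.
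\end{proof}

\subsection{Wires and strands}\

We glue blocks along \textit{wires}. A wire is a cyclic sequence of
thrice-punctured spheres whose punctures are numbered by the \textit{positions}
$1,2,3$. To place a block on two wires $(W,W')$ with \textit{pivot} $i$, we let
$W$ pass through the entrance and exit of $F_{\ca\cb\cc}$ and let $W'$ pass
through those of $F_{\ca\cd\ce}$. Position $i$ of both wires is assigned to
$\ca$. The other positions are assigned in increasing order to $\cb,\cc$ and to
$\cd,\ce$. In a \textit{twisted} block we exchange $\cd$ and $\ce$ in this
assignment.

Along each wire, the exit of a block is glued to the entrance of the next block
by the unique isometry that preserves positions and orientations. This isometry
preserves the triangulation. The annular cusps join up to form tori, which we
call \textit{strands}. A block exchanges the two strands in the pivot position
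and leaves the other four in place.

Let $G=(V,E)$ be a connected graph with at least one edge. Take two wires
$W_u,W'_u$ for each vertex $u$, and two wires $S_{uv},S_{vu}$ for each edge
$uv$. A \textit{period} consists of the following blocks, in the order listed.
\begin{itemize}
\item[(P1)] For each vertex $u$, six blocks on $(W_u,W_u')$ with pivots
$3,3,1,1,1,1$, the last two twisted. We call them the \textit{pin} of $u$.
\item[(P2)] For each edge $uv$ in turn, six blocks. Let $A_u$ denote a block on
$(W_u,S_{uv})$ with pivot $1$, let $A_v$ denote a block on $(W_v,S_{vu})$ with
pivot $1$, and let $A$ denote a block on $(S_{uv},S_{vu})$ with pivot $3$. The
six blocks are
$$A_u,A_v,A,A,A_u,A_v\qquad\text{or}\qquad A_u,A_u,A,A,A_v,A_v,$$
according as the period is \textit{active} or \textit{idle}.
\end{itemize}
A period has $B=6(|V|+|E|)$ blocks, and their union is connected.

Let $s\geq3$ be an integer, and put
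$$n=2s+1,\qquad r=s^2,\qquad T=10\,nrB.$$
Arrange $r$ periods in a cycle, so that periods $1,\dots,s$ are idle and the
others are active. This gives an orientable hyperbolic manifold $N(G,s)$, tiled
by regular ideal tetrahedra.

Each group of six blocks returns all strands to their places. So each wire has
three strands of its own, and there are $B$ strands in all. Let $x_u$ be the
strand that starts in position $1$ of $W_u$. Call the strands of the wires
$W'_u$ and $S_{uv}$ \textit{auxiliary}. Two strands are \textit{adjacent} if an
edge of the tiling joins them. No edge joins a strand to itself.

\begin{lemma}\label{lem:adjacent}
\begin{itemize}
\item[(i)] An auxiliary strand is adjacent to at most nine strands.
\item[(ii)] Suppose that $u\neq v$. A strand of $W_u$ and a strand of $W_v$ are
adjacent if and only if they are $x_u$ and $x_v$ and $uv\in E$. In that case
they are joined by one edge in each active block $A$ of $uv$, and by no other
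edges. Each such edge is interior to its block, and its link meets only
auxiliary strands.
\end{itemize}
\end{lemma}

\begin{proof}
A strand of $W_u'$ shares blocks only with strands of $W_u$ and $W_u'$. A strand
of $S_{uv}$ shares blocks only with the other two strands of $S_{uv}$, the six
strands of $W_u$ and $S_{vu}$, and $x_v$. This proves (i). Strands of $W_u$ and
$W_v$ share a block only in the active blocks $A$ of $uv$. There $x_u$ and $x_v$
are the cusps $\cb$ and $\cd$, and the other cusps are auxiliary. The edge
$\cb\cd$ has a single preimage in $N_0$, and it lies on neither of the two
spheres.
\end{proof}

\subsection{The closed manifold}\

Give the meridians in positions $1,2,3$ the values $1,1,-2$. By Lemma
\ref{lem:class}, each type of block has a map to the circle with these degrees.
The homotopy class of a map from a thrice-punctured sphere to the circle is
determined by its degrees on the boundary. So we may choose one map for each
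type of block in such a way that all of them restrict to the same map on the
entrances and exits. They combine to a map $\Phi:N(G,s)\to S^1$.

Let $\widetilde N$ be the $n$-fold cyclic cover of $N(G,s)$ induced by $\Phi$.
It consists of $T$ regular ideal tetrahedra, which we call \textit{model
tetrahedra}. Since $n$ is odd, the preimage of each meridian is a single curve.
Hence the preimage of each block is connected, and each strand lifts to a single
cusp, which we again call a strand. Define $M(G,s)$ to be the Dehn filling of
$\widetilde N$ along the preimages of the meridians.

We use Thurston's hyperbolic Dehn filling theorem in its orbifold form
(\cite[Chapters 5 and 6]{Th}, \cite[Appendix B]{BP}). For large $n$, the
orbifold obtained from $N_0$ by filling the five meridians with cone angle
$2\pi/n$ is hyperbolic. As $n\to\infty$, these orbifolds converge geometrically
to $N_0$, and their volumes tend to $10v_3$.

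The reflections in $F_{\ca\cb\cc}$ and $F_{\ca\cd\ce}$ preserve the filling
slopes. So these two surfaces become totally geodesic spheres with three cone
points of order $n$. Such a sphere has a unique hyperbolic structure. Cutting
along them gives a hyperbolic orbifold $Y_n$, and the gluings above can be
realized by isometries between copies of $Y_n$. The manifold $M(G,s)$ is an
$n$-fold orbifold cover of the union of these $rB$ copies. We obtain the
following facts, which are uniform in $G$ because all blocks are the same.
\begin{itemize}
\item[(G1)] For large $s$, the manifold $M(G,s)$ is hyperbolic, and
$\vol M(G,s)=(1+o(1))v_3T$.
\item[(G2)] Each model tetrahedron has a center and a frame in $M(G,s)$, carried
over from $Y$ by almost isometric embeddings of larger and larger compact sets.
Balls of a fixed small radius about the centers are embedded and disjoint.
\item[(G3)] Lift a dual path of model tetrahedra, of bounded length, to the
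universal cover $\HH^3$ of $M(G,s)$, starting at a fixed frame. As
$s\to\infty$, the frames along it differ by $o(1)$ from the frames along its
lift to the universal cover of $\widetilde N$. In particular, the holonomies of
a closed path of bounded length in the two manifolds differ by $o(1)$.
\end{itemize}

\section{From colorings to decompositions}

An edge of $G$ is \textit{monochromatic} if its two ends have the same color.

\begin{proposition}\label{prop:upper}
Let $11\leq k\leq s$. Suppose that $G$ has a coloring by $\{1,\dots,k\}$ with
$\mu$ monochromatic edges, none of which has color $k$. Then
$$t_k(M(G,s))\leq\Big(1+\frac{2\mu}{|E|}+\frac{2k}{s^2}\Big)T.$$
\end{proposition}

\begin{proof}
Add a vertex at each cusp of $\widetilde N$. We modify the resulting complex in
three steps.

\textit{Step 1: coloring.} Give $x_u$ the color of $u$. Color the other two
strands of $W_u$ so that its three strands have different colors. Then color the
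auxiliary strands greedily with the colors $1,\dots,k-1$. This is possible by
Lemma \ref{lem:adjacent}(i).

By Lemma \ref{lem:adjacent}(ii), at most $2nr\mu$ edges have ends of the same
color. They lie in the active blocks $A$ of the monochromatic edges of $G$, and
no tetrahedron contains two of them. Subdivide each of them at a new vertex of
color $k$. The coloring is now proper, and we have added at most $12nr\mu$
facets.

\textit{Step 2: filling.} For each wire choose three distinct colors that are
not used by its strands, and assign one of them to each strand. Let $x$ be a
strand and let $c$ be the color assigned to it. Consider the sphere of its wire
at the beginning of period $c$. Its preimage in $\widetilde N$ consists of $2n$
triangles, and it is the cone $x*\gamma$ over the lifted meridian $\gamma$ in
the link of $x$.

Cut the complex open along these triangles. Take a new vertex $w$ of color $c$,
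and insert two copies of $x*w*\gamma$ glued to each other along $w*\gamma$. This
attaches a $2$-handle along $\gamma$, and the link of $x$ becomes a sphere. In
other words, it performs the Dehn filling at $x$. It adds $4n$ facets, which we
count as part of period $c$. The vertex $w$ is adjacent only to the three
strands of the wire, so the coloring stays proper.

Different strands use different spheres, so these operations do not interfere.
We obtain a properly $k$-colored decomposition of $M(G,s)$, with $4nB$
additional facets.

\textit{Step 3: merging.} For $c=1,\dots,k$, let $D_c$ be the set of facets in
period $c$. Enlarge $D_k$ as follows: for each monochromatic edge $uv$, add the
facets of all blocks on $S_{uv}$ in the periods $k+1,\dots,r$. The sets $D_c$
are disjoint and connected, and each vertex of color $c$ lies in a facet of
$D_c$. The wire $S_{uv}$ passes through four blocks in each period, so
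$$\sum_c|D_c|\leq 10knB+4nB+52nr\mu.$$
Apply Lemma \ref{lem:merge} to $c=1,\dots,k$ in turn. Each application leaves
the other sets $D_{c'}$ intact. The result has at most $k$ vertices and at most
$T+64nr\mu+20knB$ facets. Since $T=10nrB$ and $B\geq 6|E|$, the bound follows.
\end{proof}

\section{From decompositions to colorings}

\subsection{Uniqueness of the tiling}\

Let $\omega=e^{2\pi i/3}$ and $\OO=\ZZ[\omega]$. Let $\XX_0$ be the tiling of
$\HH^3$ obtained by repeatedly reflecting the regular ideal tetrahedron with
vertices $\infty,0,1,1+\omega$ in its faces. Its vertex set is
$\mathbb{P}^1(\QQ(\omega))$, and its group of orientation-preserving symmetries
is $\mathrm{PGL}_2(\OO)$ (see \cite{FGGTV}). Every tiling generated in this way
by a regular ideal tetrahedron has the form $g\XX_0$ with
$g\in\mathrm{PGL}_2(\CC)$.

Develop the tiling of $N(G,s)$ onto $\XX_0$. Let
$\Gamma\subset\mathrm{PGL}_2(\OO)$ be the holonomy group of the union of the six
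blocks of a pin, and let $\Gamma'$ be its commutator subgroup. These groups are
torsion-free and, up to conjugacy, independent of $G$ and $s$. A subgroup of
$\mathrm{PGL}_2(\OO)$ may preserve several tilings $g\XX_0$. The pins were
designed to exclude this.

\begin{lemma}\label{lem:pin}
If $\Gamma'$ preserves $g\XX_0$, then $g\XX_0=\XX_0$.
\end{lemma}

\begin{proof}
Let $\widehat\Gamma\subset\mathrm{SL}_2(\OO)$ be the preimage of $\Gamma'$. We
first show that, for every prime ideal $\mathfrak p$ of $\OO$, the image of
$\widehat\Gamma$ spans $M_2(\OO/\mathfrak p)$.

Suppose that $\mathfrak p$ lies over an odd prime $p$. The group $\Gamma$
contains the group of a thrice-punctured sphere made of two triangles of the
tiling. This group is conjugate in $\mathrm{PGL}_2(\OO)$ to the group generated
by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These two matrices
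generate $\mathrm{SL}_2(\FF_p)$. Its commutator subgroup is
$\mathrm{SL}_2(\FF_p)$ if $p\geq5$ and is the quaternion group if $p=3$. In both
cases it is absolutely irreducible, so it spans the matrix algebra.

Now let $\mathfrak p=(2)$. Reduction modulo $2$ labels the vertices of $\XX_0$
by the five points of $\mathbb{P}^1(\FF_4)$, and
$\mathrm{PGL}_2(\FF_4)\cong A_5$ acts on the labels by even permutations. Each
tetrahedron has four different labels. When we cross a face, the new vertex has
the fifth label. The letters $\ca,\dots,\ce$ follow the same rule. So on each
lift of a block the labels correspond bijectively to the letters. As we move
along a wire, the labels in its three positions do not change.

Move along $W_u$, and let $(z_1,z_2,z_3)$ be the labels in its positions. In the
first block of the pin, the positions of $W'_u$ have the labels $(z_4,z_5,z_3)$,
where this defines $z_4$ and $z_5$. In the third and fifth blocks they have the
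labels $(z_1,z_4,z_5)$ and $(z_1,z_5,z_4)$, in some order, because exactly one
of these two blocks is twisted. Return from either block to the first one along
$W_u'$. We obtain two elements of $\Gamma$ that act on the labels by
$$(z_4,z_5,z_3)\mapsto(z_1,z_4,z_5)\quad\text{and}\quad
(z_4,z_5,z_3)\mapsto(z_1,z_5,z_4).$$
Since both permutations are even, the first is a $5$-cycle and the second is a
$3$-cycle. They generate the perfect group $A_5$. Thus $\widehat\Gamma$ maps
onto $\mathrm{SL}_2(\FF_4)$, which spans $M_2(\FF_4)$.

It follows that the $\OO$-span of $\widehat\Gamma$ is $M_2(\OO)$. Lift $g$ to
$\mathrm{GL}_2(\CC)$, and let $U\in\widehat\Gamma$. By assumption,
$g^{-1}Ug=\lambda U'$ for some $U'\in\mathrm{GL}_2(\OO)$ and $\lambda\in\CC$. We
have $\tr U\neq0$, since $\Gamma'$ has no element of order two. Hence
$\lambda=\tr U/\tr U'\in\QQ(\omega)$. As $\lambda^2\det U'=1$, the number
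$\lambda$ is a unit of $\OO$. Therefore $g^{-1}M_2(\OO)g\subset M_2(\OO)$.

So the free $\OO$-module $g\OO^2\subset\CC^2$ is stable under $M_2(\OO)$. It
then has the form $I\oplus I$ for an $\OO$-module $I\subset\CC$, which is free
of rank one because $\OO$ is a principal ideal domain. Thus $g$ is a scalar
multiple of an element of $\mathrm{GL}_2(\OO)$.
\end{proof}

\subsection{Nearly optimal decompositions}\

We recall the straightening of a decomposition $P$ of a closed hyperbolic
$3$-manifold $M$ (see \cite[Chapter 6]{Th}). Lift $P$ to $\HH^3$, and replace
each lifted facet by the geodesic simplex with the same vertices. Counted with
the sign of their orientation, these simplices cover almost every point exactly
once. So the signed volumes of the straightened facets of $P$ add up to
$\vol M$. Each is at most $v_3$. A sequence of geodesic simplices whose volumes
tend to $v_3$ converges, after applying isometries, to the regular ideal
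tetrahedron.

\begin{proposition}\label{prop:lower}
For all $\Delta\geq1$ and $\varepsilon>0$ there are
$\delta=\delta(\Delta,\varepsilon)>0$ and $s_0$ with the following property. Let
$G$ be a connected graph with at least one edge, let $s\geq s_0$, and let $P$ be
a decomposition of $M(G,s)$ with at most $(1+\delta)T$ facets. Then there is a
map $\psi$ from $V$ to the vertex set of $P$ such that at most $\varepsilon|E|$
edges $uv$ satisfy
\begin{equation}\label{eq:bad}
\deg u\leq\Delta,\qquad \deg v\leq\Delta,\qquad \psi(u)=\psi(v).
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples $(G,s,P)$ with
$s\to\infty$ and with at most $(1+o(1))T$ facets. All limits below are taken
along this sequence, and we pass to subsequences freely. Straighten $P$.

\textit{Step 1: most facets are nearly regular and do not overlap.} By (G1), the
sum over all facets of $v_3$ minus the signed volume is $o(T)$, and its terms
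are non-negative. In particular, the negatively oriented facets have total
volume $o(T)$.

Let $\kappa(x)$ be the number of positively oriented lifted facets that contain
a given lift of $x\in M(G,s)$. Then $\kappa\geq1$ almost everywhere, and
$\int(\kappa-1)$ is the volume of the negatively oriented facets. Hence the
integral of $\kappa$ over the set $\{\kappa\geq2\}$ is $o(T)$.

Call a facet \textit{good} if its signed volume is at least $v_3-\eta$ and at
most half of its volume lies over $\{\kappa\geq2\}$. Call it \textit{clean} if
all facets within distance $R$ of it in the dual graph are good. For fixed
$\eta$ and $R$, all but $o(T)$ facets are clean, since the dual graph has degree
four. This remains true if we let $\eta\to0$ and $R\to\infty$ slowly enough, and
we do so.

\textit{Step 2: candidates for $\psi$.} Let $\tau$ be a model tetrahedron,
lifted to $\HH^3$. Its frame determines a regular ideal tetrahedron. A geodesic
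simplex \textit{fits} $\tau$ if, in the Klein model centered at the center of
$\tau$, its four vertices are within Euclidean distance $\zeta$ of the four
vertices of that tetrahedron. Fix $\zeta$ so small that any two simplices
fitting $\tau$ overlap in more than half of the volume of each. Then at most one
lift of a good facet fits $\tau$. If there is one, it assigns four distinct
vertices of $P$ to the four corners of $\tau$.

For each $u\in V$ and each active period $j$, consider the first block of the
pin of $u$. In it, choose a tetrahedron with a corner on $x_u$, in the same way
for all $u$ and $j$. Let $\tau(u,j,i)$, for $i\in\ZZ/n$, be its lifts to
$\widetilde N$, numbered by means of $\Phi$. If a good facet fits
$\tau(u,j,i)$, let $\psi_{j,i}(u)$ be the vertex of $P$ assigned to that corner.
Otherwise let $\psi_{j,i}(u)$ be arbitrary.

Since we have a counterexample, each map $\psi_{j,i}$ has more than
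$\varepsilon|E|$ edges that satisfy \eqref{eq:bad}. Call $\tau(u,j,i)$
\textit{faulty} if $u$ is an end of such an edge for $\psi_{j,i}$. At least half
of the periods are active, and $T\leq180\,nr|E|$. So there are at least
$\alpha T$ faulty tetrahedra, where $\alpha>0$ depends only on $\Delta$ and
$\varepsilon$.

\textit{Step 3: a clean facet near a faulty tetrahedron.} By (G2), the small
balls about the centers of the faulty tetrahedra have total volume at least
$\alpha'T$, for a constant $\alpha'>0$. They are covered by the straightened
facets. The facets that are not clean have total volume $o(T)$. Clean facets are
uniformly close to the regular ideal tetrahedron. So, for a large constant
$\rho$, the parts of the clean facets at distance more than $\rho$ from their
incenters have total volume less than $\alpha'T/2$. Consequently, some faulty
tetrahedron $\tau=\tau(u,j,i)$ has its center within a bounded distance of the
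incenter of a clean facet $\sigma$. Let $uv$ be an edge that satisfies
\eqref{eq:bad} for $\psi_{j,i}$.

\textit{Step 4: the limit tiling.} Lift $\tau$ and $\sigma$ to $\HH^3$, keeping
the frame of $\tau$ fixed. By (G3), the model tetrahedra near $\tau$ converge to
those of a tiling, which we take to be $\XX_0$. We may assume that $\sigma$
converges to a regular ideal tetrahedron. Two adjacent good facets lie on
opposite sides of their common face. So the lifted facet reached from $\sigma$
along any fixed dual path is eventually good, and it converges to the
tetrahedron obtained by the corresponding reflections. These limits form a
tiling $\XX=g\XX_0$.

We claim that $\XX$ is preserved by the group $\Gamma'$ of the pin that contains
$\tau$. Let $\gamma\in\Gamma'$. A loop representing $\gamma$ has degree zero
under $\Phi$, so it lifts to a loop in $\widetilde N$ based at $\tau$. By (G3),
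$\gamma$ is a limit of deck transformations $\gamma_s$ of $M(G,s)$.

Let $\xi$ be a tetrahedron of $\XX$, and write it as a limit of good lifted
facets $\xi_s$. Then $\gamma_s\xi_s$ is a good lifted facet, and it converges to
$\gamma\xi$. Finitely many tetrahedra of $\XX$ cover nine tenths of the volume
of $\gamma\xi$. If $\gamma\xi$ were not in $\XX$, the lifted facets that
converge to them would eventually be different from $\gamma_s\xi_s$. More than
half of $\gamma_s\xi_s$ would then lie over $\{\kappa\geq2\}$, a contradiction.
This proves the claim, and Lemma \ref{lem:pin} gives $\XX=\XX_0$.

It follows that, eventually, every model tetrahedron within a fixed distance of
$\tau$ is fitted by a good facet. Moreover, the facets that fit two adjacent
model tetrahedra are adjacent along the corresponding face. So they assign the
same vertices of $P$ to the three common corners.

\textit{Step 5: the contradiction.} Start at $\tau$, and follow the strand $x_u$
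through period $j$, crossing only faces that contain the chosen corner. By Lemma
\ref{lem:adjacent}(ii), we can reach a model tetrahedron in a block $A$ of $uv$
that also has a corner on $x_v$. From there, follow $x_v$ in the same way to a
tetrahedron $\tau(v,j,i')$. The meridian of $x_v$ has degree one under $\Phi$.
So we can continue around that meridian until we reach $\tau(v,j,i)$.

In one period, each of $x_u$ and $x_v$ passes through at most $6+6\Delta$
blocks, and $\Phi$ is built from finitely many maps on blocks. Hence the length
of this path is bounded in terms of $\Delta$. By Step 4, the vertex of $P$
assigned to the corner is constant along each of its two parts. Thus
$\psi_{j,i}(u)$ and $\psi_{j,i}(v)$ are assigned to two different corners of one
model tetrahedron, and so they are different. This contradicts the choice of
$uv$.
\end{proof}

\section{Proofs of the main theorems}

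\begin{proof}[Proof of Theorem \ref{thm:color}]
By (G1), we may replace $\vol M(G,s)/v_3$ by $T$. Straightening gives
$t_k(M(G,s))\geq(1-o(1))T$. If $G$ is $k$-colorable, Proposition
\ref{prop:upper} with $\mu=0$ gives the reverse inequality. If it is not, apply
Proposition \ref{prop:lower} with $\Delta=|V|$ and $\varepsilon<1/|E|$. It shows
that $t_k(M(G,s))>(1+\delta)T$ for all large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We use a graph made of cliques of many sizes, in which large cliques are much
rarer than small ones. Define positive rational numbers $\alpha_k$ and
$\delta_k\leq1$ for $11\leq k\leq m+4$ recursively. Put $\alpha_{11}=1$. Given
$\alpha_k$, take $\delta_k\leq\delta(k,\alpha_k/60)$, and then choose
$\alpha_{k+1}$ so that
$$(k+1)^2\alpha_{k+1}\leq2^{-k}\min_{j\leq k}\delta_j.$$
Then $\sum_{j>k}j^2\alpha_j\leq\delta_k$ for every $k$.

Let $L$ be a common denominator of the $\alpha_k$. Take $\alpha_kL$ copies of
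the complete graph $K_k$ for each $k$, and list all of these cliques in order of
increasing size. Join the second vertex of each clique to the first vertex of
the next. The resulting graph $G$ is connected, and $55L\leq|E|\leq57L$. Let
$M=M(G,s)$ with $s$ large, and fix $k$ with $11\leq k\leq m+4$.

In each clique of size at most $k$, give the $j$th vertex the color $j$. Give
all remaining vertices the color $1$. There are at most
$L\sum_{j>k}j^2\alpha_j\leq\delta_kL$ monochromatic edges, and all have color
$1$. For large $s$, Proposition \ref{prop:upper} gives
$$t_k(M)\leq(1+\delta_k/2)T.$$

On the other hand, any map from $V$ to a set of $k-1$ elements makes an edge in
every copy of $K_k$ monochromatic. The ends of these edges have degree at most
$k$, and there are at least $\alpha_kL>(\alpha_k/60)|E|$ of them. For large $s$,
Proposition \ref{prop:lower} gives
$$t_{k-1}(M)>(1+\delta_k)T.$$
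Since $T\to\infty$, Lemma \ref{lem:basic}(ii) applies to all these values of $k$
once $s$ is large. It gives a minimal element with $h_1=k-4$ for each of them.
\end{proof}

For Theorem \ref{thm:hard} we use the following consequence of the PCP theorem
(see Petrank \cite{Pe}, and also \cite{BOT}), in the case $k=3$.
\begin{itemize}
\item[$(*)_k$] There are $\Delta$ and $\varepsilon>0$ such that, among graphs of
maximum degree at most $\Delta$, it is NP-hard to distinguish the $k$-colorable
graphs from those in which every $k$-coloring has more than $\varepsilon|E|$
monochromatic edges.
\end{itemize}
We may restrict to connected graphs. Indeed, we can discard isolated vertices
and join the components in a path by new edges. This preserves colorability and
changes only the constants.

The statement $(*)_3$ implies $(*)_k$ for every $k>3$. To see this, replace each
vertex by a triangle with one marked vertex. For each edge, join the two marked
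vertices, and add a clique of size $k-3$ joined completely to both triangles. A
proper $3$-coloring of the old graph gives a proper $k$-coloring of the new one.
Conversely, given any $k$-coloring of the new graph, color each old vertex by
the rank of the color of its marked vertex among the colors of its triangle. If
the part that replaces an edge is properly colored, its two triangles use the
same three colors, so the ends of that edge receive different ranks. Each new
edge belongs to at most $\Delta$ such parts, which proves $(*)_k$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Put $k=a+4$, and take $\Delta$ and $\varepsilon$ from $(*)_k$. Take a rational
$\delta$ and an $s_0$ as in Proposition \ref{prop:lower}. Fix $s\geq\max(k,s_0)$
so large that (G1) applies, $2k/s^2\leq\delta/2$, and $\delta T/2\geq 2k+1$ for
every $G$.

Given a connected graph $G$ of maximum degree at most $\Delta$, we can construct
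a triangulation of the hyperbolic manifold $M=M(G,s)$ in polynomial time. We
build $\widetilde N$ and fill its cusps as in Step 2 of the proof of Proposition
\ref{prop:upper}, using the first three periods. Put
$t=\lfloor(1+\delta)T\rfloor$ and $b=t-2k+6$. By \eqref{eq:h}, the vector
$(1,a,b,a,1)$ is the $h$-vector of a decomposition of $M$ if and only if $M$ has
a decomposition with exactly $k$ vertices and $t$ facets.

If $G$ is $k$-colorable, then $t_k(M)\leq(1+\delta/2)T\leq t-2k$ by Proposition
\ref{prop:upper}. By Lemma \ref{lem:basic}(i), we can raise the number of
vertices to $k$ and then the number of facets to $t$. Conversely, if such a
decomposition exists, Proposition \ref{prop:lower} gives a $k$-coloring of $G$
with at most $\varepsilon|E|$ monochromatic edges. So an algorithm for our
problem distinguishes the two cases of $(*)_k$.
\end{proof}

\section{Remaining cases}

The bound $a\geq7$ comes from the greedy coloring of the auxiliary strands, and
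we have not tried to lower it. The case $a=0$ is out of reach of our method. A
proper $4$-coloring of a connected complex of tetrahedra is determined by the
colors on one tetrahedron, so its existence is easy to decide.

\begin{problem}
Is it NP-hard to compute $t_4(M)$, the least size of a crystallization of a
given $3$-manifold $M$?
\end{problem}

Our proofs are also special to dimension three, since regular ideal simplices do
not tile $\HH^d$ for $d\geq4$.

\begin{problem}
In each dimension $d\geq4$, are there closed manifolds $M$ for which $\hh(M)$
has arbitrarily many minimal elements?
\end{problem}

\end{document}
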